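\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]

\title{\Large\bf Double limit cycles of Li\'enard systems and the maximum number of limit cycles of the FitzHugh--Nagumo system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Chen and Chen [arXiv:1910.07964] decide the stability of a periodic orbit of a Li\'enard system by folding the plane at a zero of the damping and rescaling one half of the orbit. We use this comparison to find the sign of the second derivative of the return map, for orbits that cross one or two zeros of the damping and surround any number of equilibria. As an application we prove that the FitzHugh--Nagumo system has at most three limit cycles, counted with multiplicity, with no smallness or symmetry assumption. If the equilibrium is unique there are at most two, and if it is also repelling there is exactly one. Both upper bounds are attained.
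\vskip 0.2cm
{\bf Keywords:} FitzHugh--Nagumo system, Li\'enard systems, limit cycles, multiplicity
\end{abstract}

\section{Introduction and main results}

Many self-sustained oscillations are described by a Li\'enard system
\begin{equation}\label{L}
\dot x=v,\qquad \dot v=-f(x)v-g(x),
\end{equation}
where $f$ and $g$ are smooth functions. Their primitives are denoted by $F$ and $G$. Counting the limit cycles of (\ref{L}) is difficult even for polynomials of low degree. A prominent example is the FitzHugh--Nagumo model of an excitable membrane \cite{F,NAY},
\begin{equation}\label{FHN}
\dot V=V-\tfrac13V^3-W+I,\qquad \dot W=\delta(V+\alpha-\beta W),\qquad \delta,\beta>0,\quad \alpha,I\in\mathbb R.
\end{equation}
In the variables $x=V$, $v=\dot V$ it becomes
\begin{equation}\label{C}
\dot x=v,\qquad \dot v=(\mu-x^2)v-(kx^3+\lambda x+\rho),\qquad k>0,
\end{equation}
with $\mu=1-\delta\beta$, $k=\delta\beta/3$, $\lambda=\delta(1-\beta)$ and $\rho=\delta(\alpha-\beta I)$. If $V-V^3/3$ is replaced by another cubic with negative leading coefficient, an affine change leads to (\ref{C}) again.

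The periodic orbits of (\ref{FHN}) have been studied since the 1970s. Existence, nonexistence and uniqueness were proved in various parts of the parameter space in \cite{HHS,KS,S,RZ}. The bifurcation diagrams in \cite{KKR,RGG} contain regions with three limit cycles, but they rest partly on numerical continuation. To our knowledge, the maximum number of limit cycles of (\ref{FHN}) has remained open, even for a unique equilibrium. The special form of (\ref{C}) matters here: general Li\'enard systems with quadratic $f$ and cubic $g$ can have five limit cycles \cite{DL2}.

Our starting point is the uniqueness theorem of Li, Chen and Chen \cite[Theorem 1.2]{LCC}, whose method goes back to \cite{Co,DR,DL}. When $f$ changes sign once, the change $p=F(x)$ puts the two halves of a periodic orbit in the same half plane. One half is then rescaled until the turning points coincide, and differential inequalities give the sign of the divergence integral. The number of surrounded equilibria plays no role. Two obstacles prevent a direct application to (\ref{C}): this system has nonhyperbolic cycles, and its damping changes sign twice.

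To remove the first obstacle, we compare each half of the orbit with an orbit of a fitted linear system. The idea of fitting a two-parameter model to a half-orbit, and of following the fit along the orbit, is taken from the preprint \cite{O} on quintic Li\'enard systems and from Cao, Chen and Tang \cite{CCT}. Those works fold by $G$, use quadratic models and stay in one potential well. We fold by $F$, so the models are explicit and $g$ may change sign. To remove the second obstacle, we show that the contribution of each outer arc to the second derivative is compensated by the arc that follows it.

Let $\Gamma$ be a periodic orbit of (\ref{L}). Vertical half-lines in $v>0$ or $v<0$ are transversals. Hence $\Gamma$ consists of two graphs $v=b(x)\ge0$ and $v=-a(x)\le 0$ over an interval $[x_-,x_+]$, with $g(x_-)<0<g(x_+)$ and
\begin{equation}\label{ab}
(a^2/2)'=fa-g,\qquad (b^2/2)'=-fb-g.
\end{equation}
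Since $(b^2-a^2)'=-2f(a+b)$, the function $f$ changes sign in $(x_-,x_+)$, unless it vanishes identically there. We call $\Gamma$ an {\it outer-stable double cycle} if the displacement function, measured outwards, has a double zero with negative second derivative. Such a cycle attracts from outside and repels from inside. Put
$$N:=g''f^2-f''fg-3f'g'f+3(f')^2g .$$
Where $f\neq0$ we have $N=f^4K'$, with $K=(g'f-f'g)/f^3$ the function used in \cite{LCC}.

\begin{thm}\label{one}
Let $\Gamma$ be a nonhyperbolic periodic orbit of {\rm(\ref{L})} such that
\begin{description}
\item[(H1)] for some $x_1\in(x_-,x_+)$, $f<0$ on $(x_-,x_1)$ and $f>0$ on $(x_1,x_+]$;
\item[(H2)] $N<0$ on $(x_-,x_+)$.
\end{description}
Then $\Gamma$ is an outer-stable double cycle.
\end{thm}

For orbits that cross two zeros of $f$ we assume instead:
\begin{description}
\item[(H3)] there are $x_1<x_2$ in $(x_-,x_+)$ such that $f<0$ on $(x_1,x_2)$, and $f>0$ on $I_1:=[x_-,x_1)$ and on $I_2:=(x_2,x_+]$.
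\end{description}
Then $b^2-a^2$ increases on $[x_1,x_2]$ from a negative to a positive value. Let $\tilde x$ be its zero. On $I_i$ we use the coordinate $p=|F(x)-F(x_i)|$ and put $\psi_i(p):=dG/dp$.

\begin{thm}\label{two}
Let $\Gamma$ be a nonhyperbolic periodic orbit of {\rm(\ref{L})} with {\bf(H3)}. Assume that, for each $i\in\{1,2\}$, one of the following holds:
\begin{description}
\item[(H4)] $\psi_i$ is positive and $\psi_i(p)/p$ is nonincreasing;
\item[(H5)] $\psi_i$ is strictly concave, and $G(x)\ge G(x_i)$ for $x$ between $x_i$ and $\tilde x$.
\end{description}
Then $\Gamma$ is an outer-stable double cycle.
\end{thm}

We shall see that these two criteria cover every nonhyperbolic periodic orbit of (\ref{C}). Call a periodic orbit {\it large} if it surrounds all equilibria, and {\it small} otherwise.

\begin{thm}\label{main}
System {\rm(\ref{C})}, and hence the FitzHugh--Nagumo system {\rm(\ref{FHN})}, has at most three periodic orbits, counted with multiplicity. More precisely:
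\begin{description}
\item{\rm(i)} every nonhyperbolic periodic orbit is an outer-stable double cycle;
\item{\rm(ii)} there are at most two large periodic orbits, counted with multiplicity; if there are two distinct ones, the inner is unstable and the outer is stable;
\item{\rm(iii)} a small periodic orbit is hyperbolic and unstable, and surrounds only the leftmost or only the rightmost equilibrium; there is at most one of each kind;
\item{\rm(iv)} if there are two small periodic orbits, then there is exactly one large one, and it is hyperbolic and stable.
\end{description}
System {\rm(\ref{FHN})} can have three limit cycles, and it can have two with a unique equilibrium.
\end{thm}

In particular, two stable limit cycles never coexist in (\ref{FHN}). For a unique equilibrium we obtain the whole bifurcation diagram in $\mu$.

\begin{thm}\label{diagram}
Suppose that $kx^3+\lambda x+\rho$ has only one real zero $x_0$.
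\begin{description}
\item{\rm(i)} If $\mu>x_0^2$, or if $\mu=x_0^2$ and $\lambda<3kx_0^2$, then {\rm(\ref{C})} has exactly one periodic orbit, which is hyperbolic and stable.
\item{\rm(ii)} If $\mu\le x_0^2$ and $\lambda\ge3kx_0^2$, there is no periodic orbit.
\item{\rm(iii)} If $\lambda<3kx_0^2$, there is $\mu_*\in(0,x_0^2)$ such that {\rm(\ref{C})} has no periodic orbit for $\mu<\mu_*$, a single double cycle for $\mu=\mu_*$, and exactly two limit cycles for $\mu_*<\mu<x_0^2$.
\end{description}
\end{thm}

Section 2 contains the proofs of the two criteria. In Section 3 we apply them to system (\ref{C}) and prove Theorems~\ref{main} and \ref{diagram}.

\section{Proofs of Theorems~\ref{one} and \ref{two}}

Let $\psi$ be continuous and integrable on $(h,P)$. A {\it half-orbit} with {\it force} $\psi$, {\it base} $h$ and {\it peak} $P$ is a pair of continuous functions $a,b$ on $[h,P]$, positive on $[h,P)$ and zero at $P$, such that
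\begin{equation}\label{half}
(a^2/2)'=a-\psi,\qquad (b^2/2)'=-b-\psi,\qquad
\tau:=\int_h^P\Big(\frac1a+\frac1b\Big)dp<\infty .
\end{equation}
It describes a solution of $\ddot p=\dot p-\psi(p)$ that leaves $h$ with speed $a(h)$ and returns after the time $\tau$ with speed $b(h)$. We call these the {\it end speeds} and the {\it duration}. Subtracting the equations gives
\begin{equation}\label{area}
b(p)^2-a(p)^2=2\int_p^P(a+b)\,dq ,
\end{equation}
so $b>a$ on $[h,P)$.

Under {\bf(H1)}, the change $p=F(x)-F(x_1)$ turns (\ref{ab}) into (\ref{half}). The parts of $\Gamma$ in $x\ge x_1$ and $x\le x_1$ become half-orbits with base $0$ and the same end speeds. Their forces $\psi^+,\psi^-$ are the two branches of $g/f$. Their durations $\tau^\pm$ are the integrals of $|f|\,dt$ over the two parts, and the multiplier of $\Gamma$ is $e^{\tau^--\tau^+}$.

The first lemma is the comparison of \cite{LCC,DL}. We include the proof because our hypotheses are different and our forces may be unbounded.

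\begin{lm}\label{comp}
Consider two half-orbits, indexed by $j=1,2$, with the same base $h$ and the same end speeds. Let $P=\min\{P_1,P_2\}$.
\begin{description}
\item{\rm(i)} On $(h,P)$, the function $\psi_1-\psi_2$ changes sign or vanishes identically.
\item{\rm(ii)} Suppose that $\psi_1<\psi_2$ on $(h,p_*)$ and $\psi_1(p_*)=\psi_2(p_*)=:\psi_*$, where $p_*\in(h,P)$. Suppose that the slopes $s_j(p)=(\psi_j(p)-\psi_*)/(p-p_*)$ satisfy
$$s_1(p)>s_2(q)\qquad\text{for all } p\in(p_*,P_1),\ q\in(p_*,P_2).$$
If $\psi_*\ge0$, or if $s_1$ is nondecreasing and $s_2$ is nonincreasing, then $\tau_1<\tau_2$.
\end{description}
\end{lm}

\begin{proof}
The function $U=(a_1^2-a_2^2)/2$ satisfies $U'=2U/(a_1+a_2)+\psi_2-\psi_1$, and the coefficient of $U$ is integrable. So there is a positive continuous function $m$ on $[h,P]$ with
\begin{equation}\label{rule}
(mU)'=m(\psi_2-\psi_1).
\end{equation}
The same holds for $(b_1^2-b_2^2)/2$, with another $m$.

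If $\psi_1\le\psi_2$ and $\psi_1\not\equiv\psi_2$ on $(h,P)$, then (\ref{rule}) gives $a_1\ge a_2$, $b_1\ge b_2$ and $P_1>P_2$. This contradicts (\ref{area}) at $p=h$. By symmetry, (i) follows.

In (ii), $mU$ increases from $0$ on $[h,p_*]$ and decreases on $[p_*,P]$. If $P_1\ge P_2$, then $U(P_2)\ge0$, so $a_1>a_2$ on $(h,P_2)$. Likewise $b_1>b_2$, which again contradicts (\ref{area}). Hence
$$\theta:=\frac{P_1-p_*}{P_2-p_*}\in(0,1).$$
For $p\in[p_*,P_1]$ put $q=p_*+(p-p_*)/\theta$ and
$(\hat a,\hat b,\hat\psi)(p)=\theta\,(a_2,b_2,\psi_2)(q)$.
This is a half-orbit with base $p_*$ and peak $P_1$. Its duration is the time that the second half-orbit spends above $p_*$. The function
$$\psi_1(p)-\hat\psi(p)=(1-\theta)\psi_*+(p-p_*)\big(s_1(p)-s_2(q)\big)$$
is positive or strictly increasing. Moreover, $a_1^2-\hat a^2$ is positive at $p_*$ and zero at $P_1$. By (\ref{rule}) it is positive on $[p_*,P_1)$. In the same way $b_1>\hat b$ there. Since also $a_1>a_2$ and $b_1>b_2$ on $(h,p_*]$, we obtain $\tau_1<\tau_2$.
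\end{proof}

Call a half-orbit with base $0$ {\it regular} if $\psi$ is smooth on an open interval containing $(0,P]$ and $\psi(P)>0$. Its part above a level $h\in[0,P)$ is again a half-orbit. We regard the end speeds $a,b$ and the duration $\tau$ of this part as functions of $(h,P)$, and write $\partial=\partial/\partial P$. The variations $w_a=a\,\partial a$ and $w_b=b\,\partial b$ are
\begin{equation}\label{w}
w_a=\psi(P)\exp\Big(-\int_h^P\frac{dp}a\Big),\qquad w_b=\psi(P)\exp\Big(\int_h^P\frac{dp}b\Big).
\end{equation}
Define $y,z,\sigma$ and $Z$ by
\begin{equation}\label{def}
y=\log\frac ba,\qquad z=\frac\tau2,\qquad \partial\tau=\frac{\sqrt{w_aw_b}}{ab}\,\sigma,\qquad Z=\sigma\sinh y .
\end{equation}
The third relation is unchanged if $\partial$ is the derivative in any other parameter that increases with $P$. Taking the initial speed as parameter and differentiating $p(\tau)=h$, we find
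\begin{equation}\label{xi}
\sigma=e^{-z}\xi(\tau),\qquad\text{where}\quad \ddot\xi-\dot\xi+\psi'(p(t))\xi=0,\quad \xi(0)=0,\quad\dot\xi(0)=1 .
\end{equation}

\begin{lm}\label{trans}
Fix a regular half-orbit and use $z$ in place of $h$ as the independent variable. Then
\begin{align}
\frac{dy}{dz}&=2-2\psi(h)\Big(\frac1a-\frac1b\Big),\label{dy}\\
\frac{dZ}{dz}&=R(y,z,Z):=Z\coth\frac y2-2\sinh(2y-z)+2\sinh(y-z).\label{dZ}
\end{align}
As $z\to0$ we have $y=2z/3+O(z^3)$ and $\sigma=2z+O(z^3)$.
\end{lm}

\begin{proof}
Put $\Delta=(b^2-a^2)/2=ab\sinh y$, so that $Z=\Delta\,\partial\tau/\sqrt{w_aw_b}$. With primes for $d/dh$,
$$z'=-\frac{a+b}{2ab},\quad \Delta'=-(a+b),\quad \big(\log\sqrt{w_aw_b}\big)'=\frac{b-a}{2ab},\quad (\partial\tau)'=\frac{w_a}{a^3}+\frac{w_b}{b^3}.$$
Equation (\ref{dy}) now follows from (\ref{half}). Since $w_b/w_a=e^{2z}$,
\begin{align*}
\frac{dZ}{dz}&=\Big(\frac2{\sinh y}+\tanh\frac y2\Big)Z-\frac{2ab\Delta}{a+b}\Big(\frac{e^{-z}}{a^3}+\frac{e^z}{b^3}\Big)\\
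&=Z\coth\frac y2-4\sinh\frac y2\cosh\Big(\frac{3y}2-z\Big),
\end{align*}
which is (\ref{dZ}).

If time is measured from the peak, then $\dot p=-\psi(P)(t+t^2/2+\cdots)$. The end times are $t_0\pm z$. The implicit function theorem, applied to $(p(t_0+z)-p(t_0-z))/z=0$, shows that $t_0=-z^2/6+\cdots$ is smooth and even in $z$. Thus $y$ is smooth and odd in $z$, with derivative $2/3$ at $0$. The expansion of $\sigma$ holds because $\eta=e^{-t/2}\xi$ solves $\ddot\eta+(\psi'-1/4)\eta=0$.
\end{proof}

In particular $\coth(y/2)=3/z+O(z)$. An integrating factor, which is of order $z^{-3}$ at $0$, gives the following rule:
\begin{equation}\label{sign}
\text{if }\ \Theta=O(z^4)\ \text{ and }\ \frac{d\Theta}{dz}-\Theta\coth\frac y2<0\ \text{ on }(0,z_1),\quad\text{then }\ \Theta<0\ \text{ on }(0,z_1].
\end{equation}
Here $\Theta$ only needs to be continuous at $z_1$. We now study the half-orbits of linear systems.

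\begin{lm}\label{model}
For any $b>a>0$, $\tau>0$ and $h$, exactly one affine force has a half-orbit with base $h$, end speeds $a,b$ and duration $\tau$. Its slope $\kappa$ and its values $\sigma_0,Z_0$ of $\sigma,Z$ are smooth functions of $(y,z)\in(0,\infty)^2$. Moreover,
\begin{equation}\label{ineq}
e^{z-y}\sigma_0>-\tanh\frac y2,\qquad\qquad \frac{\partial Z_0}{\partial y}<0 .
\end{equation}
\end{lm}

\begin{proof}
By Lemma~\ref{comp}, distinct affine forces with the same end speeds give different durations. This proves uniqueness.

Take $h=0$ and $\psi=\kappa p+c$. Put $\omega^2=\kappa-1/4$ and $C=\cos\omega\tau\ge-1$, where $\omega$ may be imaginary or, as a limit, zero. By (\ref{xi}), $\sigma_0=\sin(\omega\tau)/\omega$. The function $e^{-t/2}\dot p$ solves $\ddot\eta+\omega^2\eta=0$. Solving this equation from either end gives
$$-be^{-z}=aC+(a/2-c)\sigma_0,\qquad ae^z=-bC+(b/2+c)\sigma_0 .$$
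We add these relations and divide by $\sqrt{ab}$ to get
\begin{equation}\label{id}
\sigma_0\cosh\frac y2=2\sinh\Big(z-\frac y2\Big)+2C\sinh\frac y2 .
\end{equation}

{\bf Step 1}. {\it Existence and smoothness.}
If time is measured from the peak, $\dot p$ is a negative multiple of $e^{t/2}\sin(\omega t)/\omega$. The initial time may be any negative number if $\kappa\le1/4$, and any number in $(-\pi/\omega,0)$ if $\kappa>1/4$. In the first case every $\tau>0$ occurs. In the second, $\tau$ fills an interval $(0,\tau_\kappa)$, where $\tau_\kappa\in(\pi/\omega,2\pi/\omega)$ is continuous in $\kappa$, and $a=0<b$ at $\tau=\tau_\kappa$. On the open set of admissible pairs $(\kappa,\tau)$ the half-orbit is unique up to scaling, and $y$ is smooth.

Fix $\tau$ and consider the interval of admissible $\kappa$ that contains $(-\infty,1/4]$. At its right end $\tau_\kappa=\tau$, so $y\to\infty$. As $\kappa\to-\infty$, (\ref{id}) gives
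$$\tanh\frac y2=\frac{\sigma_0/2-\sinh z}{C-\cosh z}\to0.$$
Hence every $y>0$ occurs.

It remains to show that $y_\kappa>0$ at fixed $\tau$. Let time run over $[0,\tau]$ and normalize $a=1$. The function $q=p_\kappa$ satisfies
$$\ddot q-\dot q+\kappa q=-c_\kappa-p,\qquad q(0)=\dot q(0)=q(\tau)=0,\qquad \dot q(\tau)=-b_\kappa .$$
Multiply by $\dot p(\tau-t)$, which solves the adjoint equation and has integral zero, and integrate. This gives
$$b_\kappa=\int_0^\tau p(\tau-t)\dot p(t)\,dt=\int_0^P\big[p(\tau-t_1(r))-p(\tau-t_2(r))\big]\,dr,$$
where $t_1(r)<t_2(r)$ are the times at which $p=r$. The descent is faster than the ascent at every level, so $\tau-t_2<t_1$. Hence $p(\tau-t_2)<r=p(t_2)$ and $\tau-t_2<\tau-t_1<t_2$. Since $p$ is unimodal, the integrand is positive. Thus $y_\kappa>0$, and $\kappa$ is smooth in $(y,z)$.

{\bf Step 2}. {\it The first inequality in {\rm(\ref{ineq})}.}
We may suppose that $m:=-\sigma_0>0$. Then $\phi=\omega\tau$ lies in $(\pi,2\pi)$, where $|\sin\phi|\le\min\{\phi-\pi,1\}\le\phi/4$. So
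\begin{equation}\label{m}
m\le z/2 .
\end{equation}
From (\ref{id}) and $C\ge-1$ we get $m\cosh\frac y2\le4\cosh\frac z2\sinh\frac{y-z}2$. Therefore $y>z$. Then $\cosh\frac y2\ge\cosh\frac z2\cosh\frac{y-z}2$, and so $m\le4\tanh\frac{y-z}2$. It follows that
$$me^{z-y}\le m\,\frac{4-m}{4+m}<\frac{3m}{3+m^2}\le\tanh m<\tanh\frac y2 .$$
The second inequality is equivalent to $m^2-4m+6>0$, and the third to $m\coth m\le1+m^2/3$.

{\bf Step 3}. {\it The second inequality in {\rm(\ref{ineq})}.}
Along a half-orbit of an affine force, (\ref{dZ}) and (\ref{id}) give
\begin{align*}
-R_y&=\sigma_0\coth\frac y2+4\cosh(2y-z)-2\cosh(y-z)\\
&=2\sinh(z-y)\coth\frac y2+2C+4\cosh(2y-z).
\end{align*}
If $y\le z$, the second line is positive. If $y>z$, then $\sigma_0>-y/2$ by (\ref{m}), and the first line exceeds $2\cosh y-\frac y2\coth\frac y2>0$. Thus $R_y<0$.

Now regard $Z$ as a function of $(\kappa,z)$. It is smooth up to $z=0$ and equals $4z^2/3+O(z^4)$, so $Z_\kappa=O(z^4)$. Differentiating (\ref{dZ}) gives
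$$\frac{dZ_\kappa}{dz}-Z_\kappa\coth\frac y2=R_y\,y_\kappa<0 .$$
By (\ref{sign}), $Z_\kappa<0$. Hence $\partial Z_0/\partial y=Z_\kappa/y_\kappa<0$.
\end{proof}

\begin{lm}\label{convex}
At the base of a regular half-orbit,
\begin{description}
\item{\rm(i)} $\sigma<\sigma_0(y,z)$ if $\psi$ is strictly convex on $(0,P]$, and $\sigma>\sigma_0(y,z)$ if it is strictly concave;
\item{\rm(ii)} $\sigma\ge0$ if $\psi$ is positive and $\psi(p)/p$ is nonincreasing.
\end{description}
\end{lm}

\begin{proof}
(i) Let $\psi$ be strictly convex. For $h\in(0,P)$, let $\ell_h$ be the affine force that Lemma~\ref{model} fits to the part of the half-orbit above $h$. We claim that
\begin{equation}\label{e}
\psi(h)>\ell_h(h).
\end{equation}
Otherwise, by convexity and Lemma~\ref{comp}(i), $\psi-\ell_h$ changes sign exactly once, from negative to positive, at a point below both peaks. Lemma~\ref{comp}(ii) then applies with $\psi_1=\psi$ and $\psi_2=\ell_h$. It contradicts the equality of the durations, and the claim follows.

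For $h$ near $P$ we have $\psi>0$ on $[h,P]$. The slope of $\ell_h$ then lies in $\psi'([h,P])$, for otherwise Lemma~\ref{comp}, now with $\psi_*>0$, would again give different durations. So this slope is bounded as $z\to0$, and $\sigma_0=2z+O(z^3)$. Consequently $\Theta:=Z-Z_0(y,z)$ is $O(z^4)$.

Lemma~\ref{trans}, applied to the fixed force $\ell_h$ at the level $h$, gives
$$\frac{\partial Z_0}{\partial z}+\frac{\partial Z_0}{\partial y}\Big[2-2\ell_h(h)\Big(\frac1a-\frac1b\Big)\Big]=R(y,z,Z_0).$$
Combining this with (\ref{dy}) and (\ref{dZ}) for $\psi$, we obtain
$$\frac{d\Theta}{dz}-\Theta\coth\frac y2=2\,\frac{\partial Z_0}{\partial y}\Big(\frac1a-\frac1b\Big)\big(\psi(h)-\ell_h(h)\big).$$
The right side is negative by (\ref{ineq}) and (\ref{e}). By (\ref{sign}), $\Theta<0$ up to and including $h=0$.

If $\psi$ is strictly concave, we take $\psi_1=\ell_h$ and $\psi_2=\psi$. This reverses (\ref{e}) and the sign of $\Theta$.

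(ii) Fix $h\in(0,P)$ and put $q=p-h$. The hypotheses give $q\psi'(p)-\psi(p)<0$. With $\xi$ from (\ref{xi}),
$$\frac d{dt}\big[e^{-t}(\dot q\xi-q\dot\xi)\big]=e^{-t}\xi\,\big(q\psi'(p)-\psi(p)\big).$$
The bracket is zero at $t=0$ and decreases strictly while $\xi>0$. At a first zero of $\xi$ in $(0,\tau]$ it would be nonnegative, which is impossible. Hence $\sigma>0$. Let $h\to0$.
\end{proof}

In the next two proofs we parametrize the orbits near $\Gamma$ by the value $E$ of $v^2/2$ on a vertical half-line in $v>0$. Put $w(t)=\exp(-\int_0^tf\,dt)$. By Liouville's formula, at each transversal crossing of a vertical line the derivative of $v^2/2$ in $E$ equals $w$. In particular the return map satisfies $\Pi'(E)=e^{-D(E)}$, where $D(E)$ is the integral of $f\,dt$ over one turn. On a nonhyperbolic periodic orbit $D=0$ and $\Pi''=-D'$. So it is enough to prove that $D'>0$ on $\Gamma$.

\begin{proof}[{\bf Proof of Theorem~\ref{one}}]
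Start on the line $x=x_1$, and write $D=\tau^+-\tau^-$ according to the two sides of this line. The two half-orbits of $\Gamma$ have the same $a$, $b$ and $\tau$. For both of them $w_b=1$ and $w_a=e^{-\tau}$. By (\ref{def}),
$$D'=\frac{e^{-z}}{ab}(\sigma^+-\sigma^-).$$
Since $d^2\psi^\pm/dp^2=N/f^5$, the force $\psi^+$ is strictly concave and $\psi^-$ is strictly convex. If $f(x_-)\ne0$, Lemma~\ref{convex} gives $\sigma^-<\sigma_0<\sigma^+$.

If $f(x_-)=0$, apply the lemma to the nearby arcs whose turning points lie to the right of $x_-$. The function $\tau^-=-\int f\,dt$ is smooth in $E$, so the limit gives $\sigma^-\le\sigma_0<\sigma^+$. In both cases $D'>0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{two}}]
Start on the line $x=x_2$. One turn consists of the arc over $I_2$, the lower arc over $[x_1,x_2]$, the arc over $I_1$, and the upper arc over $[x_1,x_2]$. Let $D_2$ be the integral of $f\,dt$ over the first two arcs. It is enough to prove $D_2'>0$, since the change $(x,v)\mapsto(-x,-v)$ gives the same for the other two.

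The arc over $I_2$ is a regular half-orbit with force $\psi_2$. Let $A=a(x_2)$ and $B=b(x_2)$ be its end speeds, and let $y,z,\sigma$ refer to it. On $[x_1,x_2]$ we use $p=F(x)-F(x_2)\in[0,\bar p]$ as coordinate. Then $a,b$ satisfy the differential equations in (\ref{half}), with $a(0)=A$ and $b(0)=B$. The weight $w$ equals $1$ at the start, and $e^{-2z}\exp\int_0^pdq/a$ along the lower arc. By (\ref{def}),
\begin{equation}\label{D2}
e^{2z}D_2'=\frac{e^{z-y}\sigma}{A^2}+\int_0^{\bar p}\frac1{a^3}\exp\Big(\int_0^p\frac{dq}a\Big)dp .
\end{equation}
Under {\bf(H4)} this is positive by Lemma~\ref{convex}(ii).

Assume {\bf(H5)}, and let $\tilde p$ correspond to $\tilde x$. On $[0,\tilde p]$ the function $u=\sqrt{a^2+2(G-G(x_2))}$ satisfies $u\ge a$ and $u'=a/u\le1$. Hence $a\le A+p$ there. Next put
$$r=\sqrt{(A+p)^2+b^2-a^2}\ \ge b .$$
Then $r'=(A+p-a-b)/r\ge-1$, $r(0)=B$ and $r(\tilde p)=A+\tilde p$. Therefore $\tilde p\ge(B-A)/2$, and the integral in (\ref{D2}) is at least
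$$\int_0^{(B-A)/2}\frac{dp}{A(A+p)^2}=\frac1{A^2}\,\frac{B-A}{B+A}=\frac1{A^2}\tanh\frac y2 .$$
By Lemma~\ref{convex}(i) and (\ref{ineq}), $e^{z-y}\sigma>e^{z-y}\sigma_0>-\tanh\frac y2$. Thus $D_2'>0$.
\end{proof}

\section{Application to the FitzHugh--Nagumo system}

System (\ref{C}) has no periodic orbit for $\mu\le0$, because $x^2-\mu$ does not change sign. For $\mu>0$ we replace $(x,t)$ by $(\sqrt\mu\,x,t/\mu)$ and obtain (\ref{L}) with
\begin{equation}\label{norm}
f(x)=x^2-1,\qquad g(x)=\gamma\big(x^3-(1+\varepsilon)x+\nu\big).
\end{equation}
Here $\gamma=k/\mu>0$, $1+\varepsilon=-\lambda/(k\mu)$ and $\nu=\rho/(k\mu^{3/2})$. The reflection $(x,v)\mapsto(-x,-v)$ only changes the sign of $\nu$. We have $g(\pm1)=\gamma(\nu\mp\varepsilon)$, and we take
$$F=\tfrac13(x-1)^2(x+2),\qquad G=\gamma\big(\tfrac14(x^2-1)^2-\tfrac12\varepsilon x^2+\nu x\big).$$

For $\xi\in[-1,1]$ let $\xi^*\in[1,2]$ be the point with $F(\xi^*)=F(\xi)$. The sum
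$$s(\xi)=\xi+\xi^*=\tfrac12\big(\xi+\sqrt{12-3\xi^2}\big)$$
increases from $1$ to $2$, and $\xi\xi^*=s^2-3$. Hence
\begin{equation}\label{J}
G(\xi^*)-G(\xi)=\gamma(\xi^*-\xi)J(s),\qquad J(s):=\tfrac14s(4-s^2)-\tfrac12\varepsilon s+\nu .
\end{equation}
The function $J$ is concave on $[1,2]$, and $J(2)=g(1)/\gamma$. The next lemma shows that a periodic orbit restricts the parameters.

\begin{lm}\label{nec}
Let $\Gamma$ be a periodic orbit of {\rm(\ref{L})}, {\rm(\ref{norm})} with $x_-<1<x_+$. If $x_-\ge-1$, put $\tilde x=x_-$; otherwise let $\tilde x$ be the point defined after {\bf(H3)}.
\begin{description}
\item{\rm(i)} $J(s(\xi))>0$ for some $\xi\in[\tilde x,1)$.
\item{\rm(ii)} If $g(1)\le0$, then $\varepsilon>-4$.
\item{\rm(iii)} If $g(1)\ge0$ and $x_-\ge-1$, then $\varepsilon<-3/2$ and $g(-1)<0$.
\end{description}
\end{lm}

\begin{proof}
Use $p=F(x)$ on $[1,x_+]$ and on $[\tilde x,1]$, and mark the functions on these intervals by $+$ and $-$. Suppose that (i) fails. Then $H:=G_--G_+\ge0$ on $[0,q]$, where $q=\min\{F(x_+),F(\tilde x)\}$, and $H>0$ for small $p>0$. The functions
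$$X=\tfrac12(a_+^2-a_-^2)-H,\qquad Y=\tfrac12(b_+^2-b_-^2)-H$$
vanish at $0$ and satisfy
$$X'=\frac{2(X+H)}{a_++a_-},\qquad Y'=-\frac{2(Y+H)}{b_++b_-}.$$
So $X>0>Y$ on $(0,q]$. In particular $a_+(q)>0$, whence $q=F(\tilde x)$ and $a_-(q)=b_-(q)$. Then $b_+^2-a_+^2=2(Y-X)<0$ at $q$, contrary to (\ref{area}). This proves (i).

If $J(2)\le0$, then (i) and concavity give $J'(2)=-2-\varepsilon/2<0$, which is (ii).

If $x_-\ge-1$, both parts of $\Gamma$ are half-orbits, and their roles in the proof of (i) can be exchanged. So $J$ also takes a negative value on $[1,2]$. If $J(2)\ge0$, concavity forces $J(1)=3/4-\varepsilon/2+\nu<0$. Together with $\nu\ge\varepsilon$, this gives $\varepsilon<-3/2$ and $\nu+\varepsilon<0$.
\end{proof}

\begin{lm}\label{single}
Let $\Gamma$ be a periodic orbit of {\rm(\ref{L})}, {\rm(\ref{norm})} with $-1\le x_-<1<x_+$. If
\begin{equation}\label{A}
g(1)<0\qquad\text{and}\qquad g<0\ \text{ on }[-1,x_-],
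\end{equation}
then {\bf(H2)} holds. If {\rm(\ref{A})} fails, then $\Gamma$ is hyperbolic, and it is unstable when $g(1)<0$.
\end{lm}

\begin{proof}
{\bf Step 1}. {\it Assume {\rm(\ref{A})}.}
By (\ref{ab}), $a^2/2+G$ is decreasing on $[x_-,1]$, so $G\le G(x_-)$ there. With (\ref{A}) this gives $G\le G(-1)$ on $[-1,1]$. Evaluating at $x=1$ and $x=-1/2$, we get
\begin{equation}\label{nu}
\nu\le0,\qquad -\nu\ge\tfrac9{32}+\tfrac34\varepsilon .
\end{equation}
The maximum of $s(4-s^2)/4$ on $[1,2]$ is $4/(3\sqrt3)<0.77$. If $\varepsilon\ge0$, Lemma~\ref{nec}(i) therefore gives $-\nu<0.77-\varepsilon/2$. With (\ref{nu}) and Lemma~\ref{nec}(ii) we conclude that
$$-4<\varepsilon<0.391,\qquad \nu<\varepsilon .$$
A direct computation gives
\begin{align}
\frac{N}{2\gamma}&=-x(x^2-1)^2-\varepsilon(2x^3+4x)+\nu(5x^2+1)\label{N1}\\
&=(\nu-\varepsilon)(5x^2+1)-(x-1)^2\big[x(x+1)^2+\varepsilon(2x-1)\big].\label{N2}
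\end{align}
For $x\ge1/2$ and $\varepsilon\ge-4$, the square bracket is at least $(x-1)^2(x+4)\ge0$. Hence, with no other assumption,
\begin{equation}\label{outer}
N<0\ \text{ on }[1/2,\infty)\qquad\text{whenever }\ \nu<\varepsilon\ \text{ and }\ \varepsilon\ge-4 .
\end{equation}
On $[0,1/2]$ we get $N<0$ from (\ref{N2}) if $\varepsilon\le0$, and from (\ref{N1}) and (\ref{nu}) if $\varepsilon>0$. Finally let $x=-t$ with $0<t\le1$. Using $5t^2+1\ge2\sqrt5\,t$ and (\ref{nu}), we find
\begin{align*}
\frac N{2\gamma}&=(1+4\varepsilon)t+t^3(t^2+2\varepsilon-2)+\nu(5t^2+1)\\
&\le t\Big[1-\frac{9\sqrt5}{16}+\Big(4-\frac{3\sqrt5}2\Big)\varepsilon\Big]<t\,(-0.257+0.646\cdot0.391)<0 .
\end{align*}
So {\bf(H2)} holds.

{\bf Step 2}. {\it Assume that {\rm(\ref{A})} fails.}
Consider the two half-orbits of $\Gamma$, with peaks $P^\pm=F(x_\pm)$. As a function of $\xi$, the difference $\psi^+-\psi^-$ is meromorphic near $(-1,1]$, and by (\ref{J}) it is not identically zero. By Lemma~\ref{comp}(i) it has a smallest zero $p_*=F(\xi)$ in $(0,\min P^\pm)$.

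The common value $\psi_*$ at $p_*$ is positive. Indeed, if $g(1)\ge0$, then $g$ is increasing by Lemma~\ref{nec}(iii), so $\psi^+>0$. If $g(1)<0$, the failure of (\ref{A}) gives two zeros of $g$, with multiplicity, to the left of $x_-$. The third zero lies in $(1,\infty)$, so $\psi^->0$.

Let $s^\pm$ be the slopes of $\psi^\pm$ from $(p_*,\psi_*)$. Suppose that $s^-(p)=s^+(q)=:\kappa$ for some $p\in(p_*,P^-)$ and $q\in(p_*,P^+)$. Then the polynomial
$$\Phi=g-f\cdot\big(\psi_*+\kappa(F-p_*)\big)$$
has four zeros $\xi_1,\xi,\xi^*,\xi_2$ with
$$x_-<\xi_1<\xi<1<\xi^*<\xi_2 .$$
For $\kappa=0$ it would be a cubic, so $\kappa\neq0$. Thus $\Phi$ is a quintic with leading coefficient $-\kappa/3$ and no $x^4$ term. Its fifth zero is therefore
$$-(\xi_1+\xi_2)-s(\xi)<-1 .$$
It follows that $\Phi$ has the sign of $-\kappa$ on $[-1,\xi_1)$ and at $1$. Since $\Phi(\pm1)=g(\pm1)$, Lemma~\ref{nec}(iii) shows that this sign is negative. Hence $\kappa>0$ and $g(1)<0$. On $[-1,x_-]$ we have $f\le0$ and $\psi_*+\kappa(F-p_*)>0$, so $g\le\Phi<0$. This is (\ref{A}), a contradiction.

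Therefore $s^+(q)-s^-(p)$ has constant sign. By Lemma~\ref{comp}(i), $\psi^+-\psi^-$ has the opposite sign on $(0,p_*)$. Now Lemma~\ref{comp}(ii) gives $\tau^+\ne\tau^-$, so $\Gamma$ is hyperbolic. If $g(1)<0$, then $\psi^+<\psi^-$ near $0$. In that case $\tau^+<\tau^-$ and $\Gamma$ is unstable.
\end{proof}

\begin{lm}\label{both}
Let $\Gamma$ be a periodic orbit of {\rm(\ref{L})}, {\rm(\ref{norm})} with $x_-<-1$ and $x_+>1$. Then {\bf(H4)} or {\bf(H5)} holds at each of the points $x_1=-1$ and $x_2=1$.
\end{lm}

\begin{proof}
By reflection it suffices to treat $x_2=1$. Lemma~\ref{nec}(i) applies to $\Gamma$ and to its reflection. One of the two has $\nu\le0$, which gives $\varepsilon<3/2$.

Suppose that $g(1)\ge0$. For $x>1$,
$$\frac{\psi_2}p=\frac g{fF}=\frac{3\gamma}{(x+1)(x+2)}\Big[\frac{\nu-\varepsilon}{(x-1)^3}+\frac{2-\varepsilon}{(x-1)^2}+\frac3{x-1}+1\Big].$$
This is positive and decreasing, so {\bf(H4)} holds.

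Suppose that $g(1)<0$, that is, $\nu<\varepsilon$. By Lemma~\ref{nec}(ii) and (\ref{outer}), $\psi_2$ is strictly concave. For $|x|\le1$,
$$\frac{G(x)-G(1)}\gamma=\frac{(1-x^2)^2}4+\frac{\varepsilon(1-x^2)}2-\nu(1-x)\ge\frac{(1-x)^2}4\big[(1+x)^2-2\nu\big].$$
So {\bf(H5)} follows once we know that $2\nu\le(1+\tilde x)^2$. This is clear for $\nu\le0$. For $\nu>0$, Lemma~\ref{nec}(i) applied to the reflected orbit gives $\xi\in[-\tilde x,1)$ such that $s=s(\xi)$ satisfies
$$\tfrac14s(4-s^2)>\tfrac12\varepsilon s+\nu>\tfrac12\nu(2+s).$$
Using $\xi^2-s\xi+s^2-3=0$, we obtain
$$2\nu<s(2-s)\le(2-s)(2+s-\xi)=(1-\xi)^2\le(1+\tilde x)^2 ,$$
as required.
\end{proof}

We return to (\ref{C}) and record three standard facts.

First, forward orbits are bounded. With $u=v+x^3/3-(\mu+3k)x$ the system reads
$$\dot x=u-\tfrac13x^3+(\mu+3k)x,\qquad \dot u=-3ku-(\lambda+3k\mu+9k^2)x-\rho .$$
So $x^2+u^2$ decreases outside a disc, which can be chosen uniformly for bounded $\mu$.

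Second, (\ref{C}) is a rotated family in $\mu$ (see \cite{Du}). A periodic orbit for $\mu=\mu_0$ is crossed outwards by the orbits for every $\mu>\mu_0$, since the two fields differ by $(0,(\mu-\mu_0)v)$.

Third, let $x_0$ be an equilibrium with $x_0^2=\mu$ and $3kx_0^2+\lambda>0$. Its first Lyapunov coefficient has the sign of
\begin{equation}\label{hopf}
(f'g''-f''g')(x_0)=2(3k\mu-\lambda),
\end{equation}
where now $f=x^2-\mu$ and $g=kx^3+\lambda x+\rho$ (see \cite[Section 3.4]{GH}). If it is positive, the equilibrium repels. An unstable limit cycle then appears under any small perturbation that makes the trace negative.

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
{\bf Step 1}. {\it Proof of {\rm(i)}.}
In the normalization (\ref{norm}), the interval $(x_-,x_+)$ contains $1$ or $-1$. If it contains both, apply Lemma~\ref{both} and Theorem~\ref{two}. Otherwise, after a reflection if necessary, apply Lemma~\ref{single} and Theorem~\ref{one}. In particular all periodic orbits are isolated.

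{\bf Step 2}. {\it Proof of {\rm(ii)}.}
We pass from (i) to a global bound by means of the rotation parameter, a familiar device used for example in \cite{YHL}. Let $\Gamma_1$ and $\Gamma_2$ be adjacent large cycles for $\mu=\mu_0$. They meet the part of the $x$-axis to the right of all equilibria at points $\xi_1<\xi_2$.

For $\mu\ge\mu_0$, an orbit starting in $[\xi_1,\xi_2]\times\{0\}$ is bounded and does not enter the interior of $\Gamma_1$. By the Poincar\'e--Bendixson theorem it returns to this half-line. So the displacement $d(\xi,\mu)$ is smooth on $[\xi_1,\xi_2]\times[\mu_0,\infty)$. For $\mu>\mu_0$ it is positive at $\xi_1$ and $\xi_2$. A zero of $d(\cdot,\mu)$ then gives a periodic orbit inside $\Gamma_2$. This is impossible for large $\mu$, since $x^2-\mu<0$ there.

Suppose that $d(\cdot,\mu_0)<0$ on $(\xi_1,\xi_2)$. By continuity, $\min_\xi d(\xi,\mu)=0$ for some $\mu>\mu_0$. The minimum is attained at an interior point, where $d=d_\xi=0$ and $d_{\xi\xi}\ge0$. This contradicts (i).

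So the displacement is positive between any two adjacent large cycles. By (i) both are then hyperbolic, the inner unstable and the outer stable. If there were three large cycles, the middle one would be both stable and unstable. This proves (ii).

{\bf Step 3}. {\it Proof of {\rm(iii)}.}
Let $\Gamma$ be small, and use (\ref{norm}). Since $g(x_-)<0<g(x_+)$, after a reflection the zeros of $g$ satisfy
$$e_1\le e_2<x_-<e_3<x_+ .$$
In particular $\varepsilon>-1$.

Suppose that $e_2\le-1$. Then $e_3=-e_1-e_2\ge2$, so $x_-<1<x_+$. Also $\nu=-e_1e_2e_3<0$, and $g'(e_2)\le0$ gives $\varepsilon\ge2$. Thus $J<0$ on $[1,2]$, contrary to Lemma~\ref{nec}(i).

Hence $-1<e_2<x_-<1<x_+$. Lemma~\ref{nec}(iii) gives $g(1)<0$, and (\ref{A}) fails at $e_2$. By Lemma~\ref{single}, $\Gamma$ is hyperbolic and unstable. Two such cycles around $e_3$ would bound an annulus without equilibria. It would contain a small cycle that is attracting from at least one side, which is impossible.

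{\bf Step 4}. {\it Proof of {\rm(iv)} and of the total bound.}
If there are two small cycles, then $e_2$ is a hyperbolic saddle. Its trace $1-e_2^2$ is positive by Step 3. So no homoclinic loop or double loop at $e_2$ is an $\omega$-limit set. Indeed, passage near the saddle takes a distance $r$ from a stable separatrix to a distance of order $r^\theta$ from an unstable one, with $\theta<1$.

Take a point just outside a small cycle and not on a stable separatrix. By the Poincar\'e--Bendixson theorem, its orbit tends from the inside to the innermost large cycle. By (i) and (ii), that cycle is hyperbolic and stable, and it is the only large one. This proves (iv). Statements (ii)--(iv) give the bound three.

{\bf Step 5}. {\it The bounds are attained.}
In (\ref{FHN}) take $\alpha=I=0$ and $\beta=6/5$. The outer equilibria have $x_0^2=1/2$. For $\delta=5/12$ we have $\mu=1/2$ and $\lambda<0$, so (\ref{hopf}) is positive. For $\delta$ slightly larger there are two small cycles, and by (iv) three cycles in all.

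Next take $\beta=0.8$ and $\delta=0.08$. The equilibrium is unique for every $I$, and $\lambda=0.016<0.064\cdot0.936=3k\mu$. Choose $I$ so that $x_0^2$ is slightly larger than $\mu$. Then there is an unstable cycle, and the boundedness of orbits gives a second cycle around it.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{diagram}}]
By reflection we may assume $x_0\ge0$. If $\lambda<3kx_0^2$, then $x_0$ is positive and is a simple zero.

(i) The equilibrium repels. For $\mu>x_0^2$ this holds because $v^2/2+G$ increases along orbits near it, and for $\mu=x_0^2$ it follows from (\ref{hopf}). So there is a periodic orbit, and the innermost one attracts from the inside. Apply Theorem~\ref{main}(i) and (ii).

(ii) A periodic orbit would require $\mu>0$ and $x_-<\sqrt\mu\le x_0<x_+$. Lemma~\ref{nec}(ii) would then give $\lambda<3k\mu\le3kx_0^2$.

(iii) Let $M$ be the set of $\mu<x_0^2$ for which a periodic orbit exists. It is nonempty by (\ref{hopf}), and it lies in $(0,x_0^2)$. Put $\mu_*=\inf M$, and take $\mu_n\in M$ tending to $\mu_*$. The corresponding periodic orbits are uniformly bounded and meet the lines $x=\sqrt{\mu_n}$. In the limit we obtain, for $\mu=\mu_*$, a bounded complete orbit other than the equilibrium. The equilibrium is a sink, so the $\alpha$-limit set of this orbit is a periodic orbit $\Gamma_*$. Hence $\mu_*\in M$ and $\mu_*>0$.

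Hyperbolic cycles persist when $\mu$ decreases, so $\Gamma_*$ is double, and by Theorem~\ref{main} it is the only periodic orbit. For $\mu_*<\mu<x_0^2$ the orbits cross $\Gamma_*$ outwards and the equilibrium is a sink. So there is a periodic orbit on each side of $\Gamma_*$. By Theorem~\ref{main}(ii) there are no others.
\end{proof}

\end{document}
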